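\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}

\title{A Short Proof of H\"older Continuity for Fully Fractional Parabolic Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that local weak solutions of parabolic equations with a Marchaud time derivative, a measurable spatial kernel and an unbounded source are locally bounded and H\"older continuous, a result stated by Ma, Xiong and Zhang. We treat the equation as a single jump equation in space-time. One algebraic identity then gives the Caccioppoli inequality, one De Giorgi iteration serves both results, and the oscillation decays by hole filling. The proof also covers dimension two. The a priori estimates need one correction: the tails must begin strictly inside the cylinder over which the solution is averaged. An arbitrarily thin margin suffices, and an explicit example shows that both estimates are false without it.

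\medskip
Mathematics Subject Classification (2020): 35R11; 26A33; 35B65.

Keywords: Marchaud derivative; Measurable kernel; Local boundedness; H\"older regularity; Nonlocal tails.
\end{abstract}

\section{Introduction}\label{sec1}

This paper concerns the interior regularity of solutions to
\begin{equation}\label{eq}
\partial_t^s u+\mathcal L u=f\quad\text{in } I\times\Omega,
\end{equation}
with $s\in(0,1)$, a bounded open interval $I$ and a bounded domain $\Omega\subset\R^d$, $d\ge2$. The two operators are
\begin{align*}
\partial_t^s u(t,x)&=C_s\int_{-\infty}^t\frac{u(t,x)-u(\tau,x)}{(t-\tau)^{1+s}}\dd\tau,\qquad C_s=\frac{s}{\Gamma(1-s)},\\
\mathcal L u(t,x)&=\mathrm{P.V.}\int_{\R^d}(u(t,x)-u(t,y))K(t,x,y)\dd y.
\end{align*}
The kernel is measurable, and for some $\Lambda\ge1$,
\begin{equation}\label{kernel}
K(t,x,y)=K(t,y,x),\qquad \Lambda^{-1}\le |x-y|^{d+2s}K(t,x,y)\le\Lambda .
\end{equation}

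H\"older estimates under measurability assumptions alone begin with De Giorgi \cite{DG57}, Nash \cite{N58} and Moser \cite{M64}. For nonlocal elliptic equations they were obtained by Silvestre \cite{S06} and Kassmann \cite{K09}, and in a local form with tails by Di Castro, Kuusi and Palatucci \cite{DKP16} and Cozzi \cite{C17}. Nonlocal parabolic equations with the usual time derivative are treated in \cite{CCV11,FK13,KW23}.

For a fractional time derivative, Zacher \cite{Z13} dealt with local diffusion. Allen, Caffarelli and Vasseur \cite{ACV16} dealt with nonlocal diffusion in the whole space and a bounded source. The work closest to ours is that of Ma, Xiong and Zhang \cite{MXZ}, who consider local solutions of \eqref{eq} and assume neither $u$ nor $f$ to be bounded. Our aim is a simpler proof of their regularity theorem.

Write $z_0=(t_0,x_0)$, $I_r^\ominus(t_0)=(t_0-r^2,t_0)$ and $Q_r(z_0)=I_r^\ominus(t_0)\times B_r(x_0)$. Suprema and infima in $t$ and $x$ are essential ones. We use the tails of \cite{DKP16} and \cite{MXZ},
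\begin{align*}
\operatorname{Tail}(u(t);x_0,r)&=r^{2s}\int_{\R^d\setminus B_r(x_0)}\frac{|u(t,y)|}{|y-x_0|^{d+2s}}\dd y,\\
\operatorname{tail}(u(x);t_0,r)&=r^{2s}\int_{-\infty}^{t_0-r^2}\frac{|u(\tau,x)|}{(t_0-\tau)^{1+s}}\dd\tau,
\end{align*}
and we abbreviate
\begin{align*}
T(u;z_0,r)&=\sup_{t\in I_r^\ominus(t_0)}\operatorname{Tail}(u(t);x_0,r)+\sup_{x\in B_r(x_0)}\operatorname{tail}(u(x);t_0,r),\\
F(z_0,r)&=r^s\|f\|_{L^\infty(I_r^\ominus(t_0);L^{d/s}(B_r(x_0)))}.
\end{align*}

\begin{definition}\label{def}
Let $f\in L^2_{\rm loc}(I\times\Omega)$. A measurable function $u$ on $\R^{1+d}$ is a local weak solution of \eqref{eq} if $u\in H^{s/2}_{\rm loc}(I;L^2_{\rm loc}(\Omega))\cap L^2_{\rm loc}(I;H^s_{\rm loc}(\Omega))$, if
\begin{equation}\label{finite}
\int_{\R^d}\frac{|u(t,y)|}{1+|y|^{d+2s}}\dd y+\int_{-\infty}^t\frac{|u(\tau,x)|}{1+|\tau|^{1+s}}\dd\tau\ \in L^\infty_{\rm loc}(I\times\Omega),
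\end{equation}
and if for every $\varphi\in C_c^\infty(I\times\Omega)$,
\begin{multline}\label{weak}
C_s\iint u(t,x)\int_t^\infty\frac{\varphi(t,x)-\varphi(\tau,x)}{(\tau-t)^{1+s}}\dd\tau\dd x\dd t\\
+\frac12\iiint (u(t,x)-u(t,y))(\varphi(t,x)-\varphi(t,y))K\dd y\dd x\dd t=\iint f\varphi\dd x\dd t .
\end{multline}
\end{definition}

This class contains the solutions of \cite[Definition 1.1]{MXZ}, because for such $\varphi$ the three time terms there add up to the first term of \eqref{weak}.\footnote{The term with $(t_2-t)^{-s}$ in that definition is to be read with the factor $C_s/s$ which integration by parts produces. Omitting the factor $\frac12$ in \eqref{weak} only replaces $K$ by $2K$.} Our estimates involve, for $\kappa\in[\frac12,1]$, the quantity
\[
\M_\kappa(z_0,R)=\fint_{Q_R(z_0)}|u|\dd x\dd t+\sup_{\kappa R\le\rho\le R}T(u;z_0,\rho)+F(z_0,R).
\]
It is finite under the assumptions of the following two theorems, which are the main results.

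\begin{theorem}\label{thm:bdd}
Let $u$ be a local weak solution of \eqref{eq} with $f\in L^\infty_{\rm loc}(I;L^{d/s}_{\rm loc}(\Omega))$, and let $\kappa\in[\frac12,1)$. If $Q_R(z_0)\Subset I\times\Omega$, then
\[
\sup_{Q_{\kappa R}(z_0)}|u|\le C\,\M_\kappa(z_0,R),\qquad C=C(d,s,\Lambda,\kappa).
\]
\end{theorem}

\begin{theorem}\label{thm:holder}
Let $u$, $f$ and $\kappa$ be as in Theorem \ref{thm:bdd}. There is $\gamma=\gamma(d,s,\Lambda)\in(0,1)$ such that $u$ has a representative in $C^{\gamma/2,\gamma}_{\rm loc}(I\times\Omega)$. If $Q_{2R}(z_0)\Subset I\times\Omega$, then for all $(t,x),(\tau,y)\in Q_R(z_0)$,
\[
|u(t,x)-u(\tau,y)|\le C\Big(\frac{|t-\tau|^{1/2}+|x-y|}{R}\Big)^{\gamma}\M_\kappa(z_0,2R),\qquad C=C(d,s,\Lambda,\kappa).
\]
\end{theorem}

Theorems 1.2 and 1.3 of \cite{MXZ} state these estimates with $\M_1$ on the right, the first on $Q_{R/2}(z_0)$ and the second for $d>2$. We obtain the boundedness and H\"older continuity asserted there in full, and the estimates for every $\kappa<1$. We do not prove the estimates with $\M_1$, because in that form they are false.

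\begin{proposition}\label{prop:counter}
Let $d\ge2$, $s=\frac12$ and $\mathcal L=(-\Delta)^{1/2}$. There are smooth bounded solutions $u_n\ge0$ of \eqref{eq} in $\R^{1+d}$, with smooth sources $f_n$ vanishing in $Q_1(0)$, for which $\M_1(0,1)$ stays bounded while $\operatorname{osc}_{Q_{1/2}(0)}u_n\to\infty$.
\end{proposition}

\begin{remark}
The intermediate estimate \cite[(3.1)]{MXZ} has its tails at radius $R/2$. The step that fails is the covering argument which moves them to radius $R$: the tails of small cylinders contain integrals over slices of $Q_R$, and the mean over $Q_R$ does not control these. One can keep the tails at radius $R$ by paying with means over slices. Indeed, splitting the tail integrals at radius $R$ gives
\[
\M_{1/2}(z_0,R)\le \M_1(z_0,R)+C\sup_{t\in I_R^\ominus(t_0)}\fint_{B_R(x_0)}|u|\dd x+C\sup_{x\in B_R(x_0)}\fint_{I_R^\ominus(t_0)}|u|\dd t .
\]
\end{remark}

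\begin{remark}
We view $\partial_t^s+\mathcal L$ as one operator whose jumps go either sideways in space or backwards in time. Compared with \cite{MXZ}, this shortens the proof in four places.
\begin{enumerate}
\item[(i)] The identity \eqref{identity} gives the Caccioppoli inequality in time and space at once. No fractional product rule, reflection in time or case distinction is needed.
\item[(ii)] A single iteration, Lemma \ref{lem:DG}, gives both the upper and the lower bounds. It rests on an elementary averaging inequality instead of mixed-norm interpolation. The second, coupled iteration of \cite{MXZ} disappears, and so does the restriction $d>2$.
\item[(iii)] Positivity spreads by the pointwise inequality \eqref{twojumps}. This replaces the measure shrinking lemma and the choice of an interval of good times in \cite[Corollary 4.3]{MXZ}. (Such an interval need not exist, as the good times only form a measurable set.)
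\item[(iv)] A fixed combination of oscillation and tail contracts from each scale to the next. Thus no tails are summed over earlier scales, and no induction hypothesis has to be tuned.
\end{enumerate}
\end{remark}

\begin{remark}
Several ideas are borrowed. The iteration is De Giorgi's, and the passage from $L^2$ to $L^1$ by absorption is standard. The use of the mixed term $u_+u_-$ comes from \cite{CCV11}; see also \cite{C17}. Using it once in space and once in time is the idea of \cite[Section 5]{ACV16}, and \eqref{twojumps} is a version of that argument without barriers. Symmetric operators with jumps along the axes are studied in \cite{CK20}. Lemma \ref{lem:FK} follows the averaging method of \cite{CS93}, and (iv) is a form of Widman's hole filling \cite{W71}. Proposition \ref{prop:counter} exploits the persistent singularity of the fundamental solution, which Dier, Kemppainen, Siljander and Zacher \cite{DKSZ} used to disprove Harnack and $L^p$--$L^\infty$ inequalities. What we add there is the control of both tails.
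\end{remark}

Section \ref{sec2} contains the auxiliary results and the Caccioppoli inequality. Theorem \ref{thm:bdd} is proved in Section \ref{sec3} and Theorem \ref{thm:holder} in Section \ref{sec4}. Section \ref{sec5}, which these proofs do not use, gives the counterexample.

\section{Preliminaries}\label{sec2}

In Sections \ref{sec2}--\ref{sec4}, $u$ is a local weak solution with $f\in L^\infty_{\rm loc}(I;L^{d/s}_{\rm loc}(\Omega))$. We write $z=(t,x)$, $\zeta=(\tau,y)$, $|z|_*=\max\{|t|^{1/2},|x|\}$, $N=d+2$ and $u_\pm=\max\{\pm u,0\}$. The vertex $z_0=0$ is omitted. Constants $C$ depend only on $d,s,\Lambda$ unless we say otherwise.

For constants $a,b$, the function $au+b$ is a solution with source $af$. The function $u(t_0+R^2t,x_0+Rx)$ solves an equation of the same type, with the same $\Lambda$ and with source $R^{2s}f(t_0+R^2t,x_0+Rx)$. The quantities $T$, $F$ and $\M_\kappa$ are invariant under this change of variables. Moreover $T$ is monotone and subadditive in $|u|$, and
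\begin{equation}\label{T}
T(1;r)=c_0,\qquad T(g;r)\le (r/R)^{2s}\,T(g;R)\quad\text{if $r\le R$ and $g=0$ in $Q_R$},
\end{equation}
where $c_0=c_0(d,s)$.

\subsection{Auxiliary results}

Define a measure $\mu$ on pairs $(z,\zeta)$ by
\[
\int H\dd\mu=\int_{\R^{1+d}}\bigg(C_s\int_{-\infty}^t\frac{H(z,(\tau,x))}{(t-\tau)^{1+s}}\dd\tau+\int_{\R^d}H(z,(t,y))K(t,x,y)\dd y\bigg)\dd z .
\]
We call its two parts the time jumps and the space jumps. Let $\mu_\varepsilon$ be the restriction of $\mu$ to $\{|z-\zeta|_*>\varepsilon\}$, and put
\[
\B_\varepsilon(v,\varphi)=\int (v(z)-v(\zeta))\varphi(z)\dd\mu_\varepsilon,\qquad [v]^2=\frac12\int(v(z)-v(\zeta))^2\dd\mu .
\]
By \eqref{kernel}, $\|v\|_{L^2}+[v]$ is an equivalent norm on
\[
V=H^{s/2}(\R;L^2(\R^d))\cap L^2(\R;H^s(\R^d)).
\]
Although $\mu_\varepsilon$ is not symmetric, its two marginals have the same bounded density. This follows from translation invariance for the time jumps and from the symmetry of $K$ for the space jumps. Hence $\int (v(z)^2-v(\zeta)^2)\dd\mu_\varepsilon=0$ for $v\in V$, and so
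\begin{equation}\label{coercive}
\B_\varepsilon(v,v)=\frac12\int(v(z)-v(\zeta))^2\dd\mu_\varepsilon\longrightarrow[v]^2\quad\text{as }\varepsilon\to0 .
\end{equation}

We quote two classical facts about fractional Sobolev spaces.

\begin{lemma}\label{lem:classical}
{\rm(i) (\cite[Theorem 6.5]{DPV12})} For compactly supported $g\in H^s(\R^d)$,
\[
\|g\|_{L^{2d/(d-2s)}}^2\le C\iint\frac{|g(x)-g(y)|^2}{|x-y|^{d+2s}}\dd x\dd y .
\]
{\rm(ii) (\cite[Chapter 1, Section 11]{LM72})} Multiplication by $\chi_{(-\infty,0)}$ is bounded on $H^\sigma(\R)$ for $0<\sigma<\frac12$.
\end{lemma}

The space $V$ is stable under taking positive parts and under multiplication by $C_c^\infty$ functions. By (ii) with $\sigma=s/2$, it is also stable under multiplication by $\chi_{\{t<0\}}$. The next lemma allows test functions from $V$.

\begin{lemma}\label{lem:test}
If $\varphi\in V$ has compact support in $I\times\Omega$, then $\B_\varepsilon(u,\varphi)\to\int f\varphi\dd z$ as $\varepsilon\to0$.
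\end{lemma}

\begin{proof}
The integral $\B_\varepsilon(u,\varphi)$ converges absolutely by \eqref{finite}. For smooth $\varphi$, Fubini's theorem turns it into the left side of \eqref{weak} restricted to $|z-\zeta|_*>\varepsilon$, and the claim follows by dominated convergence. Mollifications of a general $\varphi$ converge in $V$. It therefore suffices to bound the functionals $\B_\varepsilon(u,\cdot)$, uniformly in $\varepsilon$, on the elements of $V$ supported in a fixed compact set $S\subset I\times\Omega$.

Take $\eta\in C_c^\infty(I\times\Omega)$ equal to $1$ near $S$. By \eqref{finite}, $|\B_\varepsilon((1-\eta)u,\varphi)|\le C'\|\varphi\|_{L^1}$ with $C'$ independent of $\varepsilon$ and $\varphi$. Also $\eta u\in V$ and $|\B_\varepsilon(\eta u,\varphi)|\le C[\eta u][\varphi]$. For the space jumps, this last bound follows by symmetrizing and using the Cauchy--Schwarz inequality. For the time jumps it follows from Plancherel's theorem in $t$, since
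\[
\bigg|\int_{\varepsilon^2}^\infty\frac{1-e^{-i\xi h}}{h^{1+s}}\dd h\bigg|\le\int_0^\infty\frac{\min\{2,|\xi|h\}}{h^{1+s}}\dd h=C|\xi|^s . \qedhere
\]
\end{proof}

The gain in the iteration will come from an inequality of Faber--Krahn type.

\begin{lemma}\label{lem:FK}
If $v\in V$ vanishes outside a set $A$ of finite measure, then $\|v\|_{L^2}^2\le C|A|^{2s/N}[v]^2$.
\end{lemma}

\begin{proof}
We may assume $|A|>0$. Choose $\rho$ with $|Q_\rho|=4|A|$. Integrate the inequality $v(z)^2\le2v(z+h)^2+2|v(z+h)-v(z)|^2$ over $z\in A$ and average over $h\in Q_\rho$. This gives
\[
\|v\|_{L^2}^2\le\frac12\|v\|_{L^2}^2+2\fint_{Q_\rho}\|v(\cdot+h)-v\|_{L^2}^2\dd h .
\]
Splitting $h=(\tau,0)+(0,y)$, we bound the last mean by
\[
2\fint_{-\rho^2}^0\|v(\cdot+(\tau,0))-v\|_{L^2}^2\dd\tau+2\fint_{B_\rho}\|v(\cdot+(0,y))-v\|_{L^2}^2\dd y\le C\rho^{2s}[v]^2 .
\]
Since $\rho^N=C|A|$, the lemma follows.
\end{proof}

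\subsection{Caccioppoli inequality}

We state the inequality at level zero, since constants may be subtracted from $u$.

\begin{lemma}\label{lem:Cacc}
Let $Q_1\Subset I\times\Omega$ and $\frac14\le r<r+\delta\le1$. Put $A=Q_{r+\delta}\cap\{u>0\}$ and $D=T(u_+;r+\delta)+F(1)$. There is $v\in V$, equal to $u_+$ in $Q_r$ and to zero outside $A$, such that
\begin{equation}\label{Cacc}
[v]^2+\int_{Q_r\times Q_r}u_+(z)u_-(\zeta)\dd\mu\le C\delta^{-N}\int_A(u^2+D^2)\dd z .
\end{equation}
\end{lemma}

\begin{proof}
Take a smooth $\psi$ with $0\le\psi\le1$ and $|\nabla_{t,x}\psi|\le C/\delta$, equal to $1$ in $Q_r$ and to $0$ where $|z|_*\ge r+\delta/2$. Let $\phi=\psi\chi_{\{t<0\}}$ and $v=\phi u_+$. Then $v$ and $\phi v$ belong to $V$ and are supported in $\overline{Q_1}$. Expanding both sides shows that
\begin{multline}\label{identity}
(v(z)-v(\zeta))v(z)+\phi(z)^2u_+(z)u_-(\zeta)\\
=(u(z)-u(\zeta))\,\phi(z)v(z)+\phi(z)(\phi(z)-\phi(\zeta))\,u_+(z)u_+(\zeta).
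\end{multline}
We integrate against $\mu_\varepsilon$ and let $\varepsilon\to0$. By \eqref{coercive}, the limit of the left side is at least the left side of \eqref{Cacc}. By Lemma \ref{lem:test}, the first term on the right tends to $\int f\phi v$. H\"older's inequality in $x$, with $\frac12=\frac sd+\frac{d-2s}{2d}$, and Lemma \ref{lem:classical}(i) give
\[
\int f\phi v\dd z\le|A|^{1/2}\|fv\|_{L^2}\le CD|A|^{1/2}[v]\le\tfrac12[v]^2+CD^2|A| .
\]

It remains to bound the integral of the last term in \eqref{identity} from above, uniformly in $\varepsilon$. Only points $z\in Q_{r+\delta/2}$ contribute.

Consider first $\zeta\in Q_{r+\delta}$, so that $\phi=\psi$ at both points. For time jumps, the factor $\phi(z)(\phi(z)-\phi(\zeta))$ is at most $C\delta^{-1}|t-\tau|$. For space jumps, symmetry lets us replace it by $\frac12(\phi(z)-\phi(\zeta))^2\le C\delta^{-2}|x-y|^2$. The resulting kernels $|t-\tau|^{-s}$ and $|x-y|^{2-d-2s}$ are locally integrable. Since $2u_+(z)u_+(\zeta)\le u_+(z)^2+u_+(\zeta)^2$, this part is at most $C\delta^{-2}\int_Au^2$.

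If $\zeta\notin Q_{r+\delta}$, then $t-\tau\ge\delta|\tau|/2$ for time jumps and $|x-y|\ge\delta|y|/2$ for space jumps. This part is therefore at most
\[
C\delta^{-N}T(u_+;r+\delta)\int_Au\dd z\le C\delta^{-N}\int_A(u^2+D^2)\dd z .
\]
Absorbing $\frac12[v]^2$ on the left gives \eqref{Cacc}.
\end{proof}

\section{Local boundedness}\label{sec3}

The following lemma contains the only De Giorgi iteration of the paper. It requires the tail to be bounded but not small, which lets us use it again in Section \ref{sec4}. Put $\beta=2s/N$ and $q=(N+4)/\beta$.

\begin{lemma}\label{lem:DG}
For every $L\ge1$ there is $\nu=\nu(d,s,\Lambda,L)>0$ with the following property. Let $Q_1\Subset I\times\Omega$ and $\frac14\le r<r+\delta\le1$. If
\[
\sup_{r\le\rho\le r+\delta}T(u_+;\rho)+F(1)\le L\qquad\text{and}\qquad\int_{Q_{r+\delta}}u_+^2\dd z\le\nu\delta^q,
\]
then $u\le1$ a.e.\ in $Q_r$.
\end{lemma}

\begin{proof}
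For $j\ge0$ let $k_j=1-2^{-j}$, $\delta_j=2^{-j}\delta$ and
\[
Y_j=\int_{Q_{r+\delta_j}}(u-k_j)_+^2\dd z,\qquad A_j=Q_{r+\delta_j}\cap\{u>k_{j+1}\}.
\]
Chebyshev's inequality gives $|A_j|\le4^{j+1}Y_j\le4\delta_j^{-2}Y_j$. Apply Lemma \ref{lem:Cacc} to $u-k_{j+1}$ with the radii $r+\delta_{j+1}$ and $r+\delta_j$, and apply Lemma \ref{lem:FK} to the resulting $v$. We get
\[
Y_{j+1}\le C|A_j|^\beta\delta_j^{-N}\big(Y_j+L^2|A_j|\big)\le C_1L^2\delta_j^{-N-4}Y_j^{1+\beta}.
\]
Define $\nu$ by $C_1L^2\nu^\beta=2^{-q}$. If $Y_j\le\nu\delta_j^q$, then $Y_{j+1}\le2^{-q}Y_j\le\nu\delta_{j+1}^q$. By induction $Y_j\to0$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bdd}]
By scaling and linearity we may assume $z_0=0$, $R=1$ and $\M_\kappa(0,1)\le1$. Let $\kappa\le r<1$ and $\delta=(1-r)/2$. Lemma \ref{lem:DG} with $L=1$ applies to $\pm u/M$, where $M=1+(\nu\delta^q)^{-1/2}\|u\|_{L^2(Q_{r+\delta})}$. Hence
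\[
(1-r)^q\sup_{Q_r}|u|\le1+C\bigg(\delta^q\int_{Q_{r+\delta}}u^2\dd z\bigg)^{1/2}.
\]
As $u\in L^2(Q_1)$, the supremum $S$ of the left side over $r\in[\kappa,1)$ is finite. Since $1-(r+\delta)=\delta$, the expression in parentheses is at most $S\int_{Q_1}|u|\le CS$. Thus $S\le1+C\sqrt S$, and so $S\le C$. Taking $r=\kappa$ completes the proof.
\end{proof}

\section{Local H\"older regularity}\label{sec4}

We begin with a growth lemma. Let $Q^-=(-\frac12,-\frac14)\times B_{1/2}$. This cylinder lies in $Q_{3/4}$, and each of its points can be reached from each point of $Q_{1/2}$ by one space jump followed by one time jump.

\begin{lemma}\label{lem:growth}
There is $\theta=\theta(d,s,\Lambda)\in(0,1)$ with the following property. If $Q_1\Subset I\times\Omega$ and
\[
u\ge0\ \text{ in }Q_1,\qquad|\{u\ge1\}\cap Q^-|\ge\tfrac12|Q^-|,\qquad T(u_-;1)+F(1)\le\theta,
\]
then $u\ge\theta$ a.e.\ in $Q_{1/4}$.
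\end{lemma}

\begin{proof}
Let $\theta=1/(2n^2)$, with $n\ge4$ to be chosen. For $h\ge\theta$, the function $w_h=2-u/h$ is a solution with source $-f/h$, and $(w_h)_+\le2+u_-/h$. Hence $w_h\le2$ in $Q_1$, and \eqref{T} gives
\begin{equation}\label{wh}
T((w_h)_+;\rho)+F(1)/h\le L:=2c_0+1\qquad(0<\rho\le1).
\end{equation}
On the set
\[
\Sigma_h=\{(z,\zeta)\in Q_{3/4}\times Q_{3/4}:\ u(z)\le h,\ u(\zeta)\ge nh\}
\]
we have $(w_h)_+(z)\,(w_h)_-(\zeta)\ge n-2\ge n/2$. So Lemma \ref{lem:Cacc} for $w_h$, with $r=\frac34$ and $\delta=\frac14$, yields $\mu(\Sigma_h)\le C/n$.

Let $A=\{u\le n^{-2}\}\cap Q_{1/2}$ and $E=\{u\ge1\}\cap Q^-$. For $(t,x)\in A$ and $(\tau,y)\in E$, the value $u(t,y)$ is either at least $1/n$ or at most $1/n$. Therefore
\begin{equation}\label{twojumps}
\chi_A(t,x)\chi_E(\tau,y)\le\chi_{\Sigma_{1/n^2}}\big((t,x),(t,y)\big)+\chi_{\Sigma_{1/n}}\big((t,y),(\tau,y)\big).
\end{equation}
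We integrate over $Q_{1/2}\times Q^-$ with respect to Lebesgue measure. There $\tau<t$, and both jump kernels are bounded below. Thus
\[
|A|\,|E|\le C\mu(\Sigma_{1/n^2})+C\mu(\Sigma_{1/n})\le C/n,
\]
and so $|A|\le C/n$.

In $Q_{1/2}$ we have $(w_\theta)_+\le2\chi_A$, whence $\int_{Q_{1/2}}(w_\theta)_+^2\le C/n$. Fix $n$ so large that this is at most $\nu4^{-q}$, where $\nu$ corresponds to the constant $L$ in \eqref{wh}. Lemma \ref{lem:DG} with $r=\delta=\frac14$ gives $w_\theta\le1$ in $Q_{1/4}$, that is, $u\ge\theta$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:holder}]
Since $\M_\kappa$ is nonincreasing in $\kappa$, we may assume $\kappa\ge\frac34$. We also normalize $z_0=0$, $2R=1$ and $\M_\kappa(0,1)\le1$. In this proof $C$ may depend on $\kappa$. Theorem \ref{thm:bdd} gives $|u|\le C$ in $Q_\kappa$.

Fix $z_1=(t_1,x_1)\in Q_{1/2}$, so that $Q_{1/4}(z_1)\subset Q_\kappa$. For $j\ge1$ let $r_j=4^{-j}$, and let $m_j$ and $M_j$ be the infimum and supremum of $u$ in $Q_{r_j}(z_1)$. Put
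\[
\omega_j=M_j-m_j,\qquad g_j=\operatorname{dist}(u,[m_j,M_j]),\qquad b_j=T(g_j;z_1,r_j)+F(z_1,r_j).
\]
We claim that
\begin{align}
b_{j+1}&\le4^{-s}b_j+c_0(\omega_j-\omega_{j+1}),\label{step1}\\
\tfrac\theta2\,\omega_j&\le b_j+(\omega_j-\omega_{j+1}).\label{step2}
\end{align}
The intervals $[m_j,M_j]$ are nested, so $g_{j+1}\le g_j+\omega_j-\omega_{j+1}$. Also $g_j=0$ in $Q_{r_j}(z_1)$ and $F(z_1,r_{j+1})\le4^{-s}F(z_1,r_j)$. Hence \eqref{step1} follows from \eqref{T}.

For \eqref{step2} we may assume $b_j<\theta\omega_j/2$. The solutions $2(u-m_j)/\omega_j$ and $2(M_j-u)/\omega_j$ are nonnegative in $Q_{r_j}(z_1)$, their sum is $2$, and their negative parts are at most $2g_j/\omega_j$. After rescaling $Q_{r_j}(z_1)$ to $Q_1$, one of them therefore satisfies the hypotheses of Lemma \ref{lem:growth}. This gives $\omega_j-\omega_{j+1}\ge\theta\omega_j/2$, and \eqref{step2} follows.

Now set $\Phi_j=b_j+(c_0+1)\omega_j$. Using first \eqref{step1} and then \eqref{step2}, we find
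\[
\Phi_j-\Phi_{j+1}\ge(1-4^{-s})\big(b_j+\omega_j-\omega_{j+1}\big)\ge c\,\Phi_j,\qquad c=\frac{1-4^{-s}}{1+2(c_0+1)/\theta}.
\]
So $\Phi_{j+1}\le4^{-\gamma}\Phi_j$, where $\gamma=\gamma(d,s,\Lambda)\in(0,s)$ is defined by $4^{-\gamma}=1-c$.

To bound $\Phi_1$, note that $|y-x_1|\ge|y|/3$ for $|y|\ge\kappa$, and $t_1-\tau\ge|\tau|/2$ for $\tau\le-\kappa^2$. Thus $T(u;z_1,\frac14)\le C\sup_{Q_\kappa}|u|+CT(u;\kappa)\le C$. Since $g_1\le|u|+C$, we get $\Phi_1\le C$. Consequently
\begin{equation}\label{osc}
\operatorname*{osc}_{Q_r(z_1)}u\le Cr^\gamma\qquad\text{for all }z_1\in Q_{1/2},\ 0<r\le\tfrac14 .
\end{equation}

By \eqref{osc}, the limit $\lim_{r\to0}\fint_{Q_r(z)}u$ exists at every $z\in Q_{1/2}$. It equals $u$ a.e., and we take it as the representative. Let $z_1,z_2\in Q_{1/2}$ with $t_2\le t_1$. If $|z_1-z_2|_*<r\le\frac14$, then $Q_r(z_1)$ contains all sufficiently small cylinders with vertex $z_1$ or $z_2$, and so $|u(z_1)-u(z_2)|\le Cr^\gamma$. If $|z_1-z_2|_*\ge\frac14$, we use $|u|\le C$. In both cases $|u(z_1)-u(z_2)|\le C|z_1-z_2|_*^\gamma$, which is the asserted estimate. The cylinders $Q_R(z_0)$ with $Q_{2R}(z_0)\Subset I\times\Omega$ cover $I\times\Omega$, so $u\in C^{\gamma/2,\gamma}_{\rm loc}(I\times\Omega)$.
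\end{proof}

\section{Failure of the endpoint estimates}\label{sec5}

We place a concentrated source just before the initial time of $Q_1$. The time tail at radius $1$ hardly sees it, but the solution stays large near $x=0$ at all later times.

\begin{proof}[Proof of Proposition \ref{prop:counter}]
For $\sigma>0$ consider the one-sided stable density and the Poisson kernel,
\[
h_\sigma(t)=\frac{\sigma e^{-\sigma^2/(4t)}}{2\sqrt\pi\,t^{3/2}}\,\chi_{\{t>0\}},\qquad p_\sigma(x)=\frac{c_d\,\sigma}{(\sigma^2+|x|^2)^{(d+1)/2}} .
\]
The Laplace transform of $h_\sigma$ is $e^{-\sigma\sqrt\lambda}$, and the Fourier transform of $p_\sigma$ is $e^{-\sigma|\xi|}$. Hence
\[
G(t,x)=\int_0^\infty h_\sigma(t)p_\sigma(x)\dd\sigma
\]
has Laplace--Fourier transform $(\sqrt\lambda+|\xi|)^{-1}$, and is a fundamental solution of $\partial_t^{1/2}+(-\Delta)^{1/2}$. For $t>0$ we have $\int_0^\infty h_\sigma(t)\dd\sigma=(\pi t)^{-1/2}$ and $\int_0^\infty\sigma h_\sigma(t)\dd\sigma=1$. Moreover $h_\sigma(t)p_\sigma(0)$ is comparable to $\sigma^{1-d}$ near $\sigma=0$, and so is not integrable. These facts, together with Fatou's lemma, give for $t>0$
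\begin{equation}\label{G}
\int_{\R^d}G(t,x)\dd x=\frac1{\sqrt{\pi t}},\qquad G(t,x)\le\frac{c_d}{|x|^{d+1}},\qquad\lim_{\zeta\to(t,0)}G(\zeta)=\infty .
\end{equation}

For $n\ge8$ choose a probability density $b_n\in C_c^\infty(B_{1/n})$. Put $\varepsilon_n=\min\{1/n,\|b_n\|_\infty^{-2}\}$, and choose a probability density $a_n\in C_c^\infty((-1-\varepsilon_n,-1))$. Let
\[
f_n(t,x)=a_n(t)b_n(x),\qquad u_n=G*f_n .
\]
Each $u_n$ is nonnegative, smooth, bounded together with its derivatives, and zero for $t<-2$. It solves the equation classically in $\R^{1+d}$ with source $f_n$. In particular it is a local weak solution in every $I\times\Omega$, also in the sense of \cite{MXZ}. Clearly $f_n=0$ in $Q_1$.

The first two properties in \eqref{G} give, uniformly in $n$,
\begin{gather*}
\int_{Q_1}u_n\dd z\le\int_0^2\frac{\mathrm dt}{\sqrt{\pi t}},\qquad u_n(t,y)\le C|y|^{-d-1}\quad\text{for }|y|\ge\tfrac14,\\
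\operatorname{tail}(u_n(x);0,1)\le\int_{-\infty}^{-1}u_n(\tau,x)\dd\tau\le\|b_n\|_\infty\int_0^{\varepsilon_n}\frac{\mathrm dt}{\sqrt{\pi t}}\le\frac2{\sqrt\pi}.
\end{gather*}
Thus $\M_1(0,1)$ stays bounded, and so does $u_n(-\frac18,y)$ for $|y|=\frac14$. On the other hand, $f_n$ has unit mass and its support shrinks to the point $(-1,0)$. The third property in \eqref{G} therefore gives $u_n(-\frac18,0)\to\infty$. Hence the oscillation of $u_n$ in $Q_{1/2}$ tends to infinity, and with it the supremum and every H\"older seminorm there.
\end{proof}

\end{document}
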